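\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\TCl}{T_{\mathrm{Cl}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\UU}{U}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Lagrangian self-shrinking tori in $\C^2$]{Smooth compactness of Lagrangian self-shrinking tori in $\C^2$}
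\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53E10; Secondary 53D12, 53C24}
\keywords{Lagrangian self-shrinkers, compactness, Harnack inequality,
Clifford torus, two-point function}

\begin{document}

\begin{abstract}
We show that the immersed Lagrangian self-shrinking tori in $\C^2$ with
any given area bound form a compact space in the smooth topology.
This removes the small-area hypothesis from a theorem of Chen and Ma.
The main estimate is a Harnack inequality, from which all derivatives of
the curvature are bounded in terms of $\max|H|$ alone.
Together with a two-point argument, it shows that the Clifford torus is
the only embedded example with $|H|^2\leq2+\varepsilon$, with no
assumption on the area. We also construct Lagrangian self-shrinking tori
that are neither products of curves nor invariant under a circle of
unitary maps.
\end{abstract}

\maketitle

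\section{Introduction}

Self-shrinkers model the singularities of mean curvature flow, and
compactness theorems for them underlie the theory of generic flows.
For surfaces in $\R^3$, the fundamental result is the following.

\begin{theorem}[Colding--Minicozzi \cite{ColdingMinicozzi2012}]
Fix $g\geq0$ and $V>0$. The complete embedded self-shrinkers in $\R^3$
of genus at most $g$ whose area in every ball of radius $r$ is at most
$Vr^2$ form a compact space under smooth convergence on compact sets.
\end{theorem}

This paper concerns the compactness problem in codimension two, for
Lagrangian tori in $\C^2$. An immersion $X:L\to\C^2$ of a surface is a
\emph{self-shrinker} if
\begin{equation}\label{eq:shrinker}
 H=-X^\perp,
\end{equation}
where $H$ is the trace of the second fundamental form $B$.
It is \emph{Lagrangian} if $X^*\omega=0$ for the standard symplectic form
$\omega$. The simplest closed example is the Clifford torus
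\[
 \TCl=\{(z_1,z_2)\in\C^2:|z_1|=|z_2|=1\},
\]
on which $|H|^2=|X|^2=2$.

There are no Lagrangian self-shrinking spheres
\cite{Smoczyk2000,ChenMa2018}, but there are many immersed tori.
They include products of Abresch--Langer curves \cite{AbreschLanger1986}
and the examples of Anciaux \cite{Anciaux2006},
Lee--Wang \cite{LeeWang2010}, Castro--Lerma \cite{CastroLerma2010},
Joyce--Lee--Tsui \cite{JoyceLeeTsui2010}, and Chen \cite{Chen2026}.

Chen and Ma \cite{ChenMa2018} proved that a sequence of Lagrangian
self-shrinking tori of bounded area has a subsequence converging to a
conformal map of a torus, which may have branch points.
Such convergence does not control the curvature.
In \cite{ChenMa2021} they obtained uniform curvature estimates and
compactness among unbranched tori when the area bound is small, a case
in which all the tori are embedded. For larger bounds they worked with
branched limits. Our first theorem settles the compactness problem for
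every area bound.

\begin{theorem}\label{thm:main}
Let $\Lambda>0$, and let $X_j:T^2\to\C^2$ be Lagrangian self-shrinking
immersions of area at most $\Lambda$. After passing to a subsequence,
there are diffeomorphisms $\phi_j$ of $T^2$ such that $X_j\circ\phi_j$
converges in $C^\infty$ to a Lagrangian self-shrinking immersion.
\end{theorem}

Theorem~\ref{thm:main} follows from estimates that do not involve the
area. By a \emph{branched} Lagrangian self-shrinking torus we mean a
smooth nonconstant weakly conformal map $X$ from a closed Riemann surface
of genus one to $\C^2$, with $X^*\omega=0$, that satisfies
\eqref{eq:shrinker} wherever $dX\ne0$.

\begin{theorem}\label{thm:estimates}
Every branched Lagrangian self-shrinking torus $X$ is an immersion.
If $R=\max|X|$, then $R=\max|H|$ and
\begin{equation}\label{eq:harnack}
 |H|^2\geq2\exp\bigl(e^{|X|^2/2}-e^{R^2/2}\bigr).
\end{equation}
For each $k\geq0$ we have $|\nabla^kB|\leq C(k,R)$, where the constant
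depends only on $k$ and an upper bound for $R$.
\end{theorem}

Equality holds in \eqref{eq:harnack} on the Clifford torus.

We next apply these estimates to embedded tori. It is an open question
whether $\TCl$ is the only embedded Lagrangian self-shrinking torus in
$\C^2$ up to unitary maps. Castro and Lerma \cite{CastroLerma2014}
characterized $\TCl$ among closed orientable Lagrangian self-shrinkers
by the inequality $|H|^2\leq2$. Li and Wang \cite{LiWang2017} gave
further characterizations by curvature conditions, and Lee and Yeon
\cite{LeeYeon2026} showed that $\TCl$ has the least area.
Evans, Lotay, and Schulze \cite{EvansLotaySchulze2020} proved that
$\TCl$ is isolated, up to congruence, among self-shrinkers that are small
graphs over it. We do not resolve the question in full. We prove the
following gap theorem, which assumes neither an area bound nor closeness
to a fixed Clifford torus.

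\begin{theorem}\label{thm:gap}
There is $\varepsilon>0$ with the following property.
If $L\subset\C^2$ is a closed connected orientable embedded Lagrangian
self-shrinker with $|H|^2\leq2+\varepsilon$, then $L=U(\TCl)$ for some
$U\in\UU(2)$.
\end{theorem}

The constant $\varepsilon$ comes from a compactness argument and is not
explicit. Our last result shows that embeddedness is essential.
The earlier examples listed above are all obtained from ordinary
differential equations. To our knowledge, the following tori are the
first that are neither products nor circle-invariant.

\begin{theorem}\label{thm:examples}
For every $\varepsilon>0$ there is an immersed Lagrangian self-shrinking
torus in $\C^2$ with $2<\max|H|^2<2+\varepsilon$ whose image is preserved
by only finitely many unitary maps and is not unitarily congruent to a
product of plane curves.
\end{theorem}

We outline the proofs. The Liouville form $\lambda=\omega(X,dX)$ of a
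Lagrangian self-shrinker is harmonic with respect to the Gaussian weight.
This is the fact behind the nonexistence of spheres in
\cite{Smoczyk2000,ChenMa2018}. On a torus, an index count in the manner
of Hopf shows that $\lambda$ has no zeros, which excludes both branch
points and zeros of $H$. We can therefore apply the minimum principle to
\[
 \log|H|-\tfrac12e^{|X|^2/2},
\]
and this yields \eqref{eq:harnack}. The form $\lambda$ and its weighted
conjugate then give global coordinates on the universal cover, in which
the self-shrinker equation has uniformly controlled coefficients.

For Theorem~\ref{thm:gap} we use the two-point function
\begin{equation}\label{eq:intro-A}
 A(p,q)=\int_p^q\lambda-\Im\ip{X(p)}{X(q)}
\end{equation}
on the universal cover, where $\ip{\cdot}{\cdot}$ is the Hermitian
product. Maximizing $A$ over pairs on two nearby sheets forces the sheets
to meet, so an approximate period of an embedded torus lies close to a
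true period. This step is a form of the classical argument that
$C^1$-close exact Lagrangians intersect; see \cite{Weinstein1973}.
Two-point functions built from Hermitian products were used by Luo, Ma,
and Yin \cite{LuoMaYin2026} to classify embedded minimal Lagrangian tori
in $\mathbb{CP}^2$.

Section~\ref{sec:liouville} treats the Liouville form and the Harnack
inequality. Section~\ref{sec:compactness} proves
Theorems~\ref{thm:main} and~\ref{thm:estimates}.
Section~\ref{sec:two-point} contains the two-point argument and the proof
of Theorem~\ref{thm:gap}. Section~\ref{sec:examples} constructs the tori
of Theorem~\ref{thm:examples} by a Lyapunov--Schmidt reduction.

\section{The Liouville form and the mean curvature}\label{sec:liouville}

In this section we show that the mean curvature of a Lagrangian
self-shrinking torus never vanishes, and we bound it from below.

Write $\ip{z}{w}=\bar z_1w_1+\bar z_2w_2$. Let
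$g=\Re\ip{\cdot}{\cdot}$ denote the Euclidean metric and also the induced
metric. Let $J$ be multiplication by $i$, so that
$\omega(v,w)=g(Jv,w)=\Im\ip{v}{w}$. For a Lagrangian immersion, $J$
exchanges the tangent and normal planes, and the tensor
$C(u,v,w)=g(B(u,v),Jw)$ is fully symmetric. Put
\[
 f=\tfrac12|X|^2,\qquad h=|H|,\qquad
 \cL=\Delta-g(\nabla f,\nabla\,\cdot\,),\qquad
 \lambda=\omega(X,dX).
\]
The gradient $\nabla f$ is the tangential part of $X$.
On a self-shrinker we therefore have
\begin{equation}\label{eq:basic}
 \cL X=-X,\qquad \Delta f=2-h^2,\qquad
 |\nabla f|^2+h^2=2f,\qquad \cL f=2-2f.
\end{equation}
If $L$ is closed, it follows that
\begin{equation}\label{eq:closed}
 \int_Lh^2\,dA=2\Area(L),\qquad
 \min|X|\leq\sqrt2\leq\max|X|=\max h.
\end{equation}
The two inequalities come from the sign of $\cL f$ at the extrema of $f$.
The last equality holds because $h\leq|X|$, with equality at critical
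points of $f$.

For any Lagrangian immersion, $d\lambda=2X^*\omega=0$.
If $\theta$ is a local primitive of $\lambda$ and $v$ is tangent, then
$g(J\nabla\theta,Jv)=g(JX,v)=-g(X,Jv)$. Hence
\begin{equation}\label{eq:grad-theta}
 J\nabla\theta=-X^\perp.
\end{equation}
On a self-shrinker this reads $H=J\nabla\theta$, and so $|\lambda|=h$.

\begin{lemma}\label{lem:nonvanishing}
Let $X$ be a branched Lagrangian self-shrinking torus. Then
\begin{equation}\label{eq:harmonic}
 d\lambda=0,\qquad d(e^{-f}{*\lambda})=0,
\end{equation}
and $\lambda$ has no zeros. In particular, $X$ is an immersion, and
$H$ and $X$ vanish nowhere.
\end{lemma}

\begin{proof}
Write the domain as a quotient of $\C$ by a lattice, with coordinate
$z=s_1+is_2$ and flat Laplacian $\Delta_0$. Let $\Omega$ be the open set
where $dX\ne0$. Multiplying $\cL X=-X$ by the conformal factor gives
\begin{equation}\label{eq:conformal}
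 \Delta_0X-\sum_j\partial_jf\,\partial_jX=-|\partial_1X|^2X
\end{equation}
on $\Omega$. This identity extends to $\overline\Omega$ by continuity.
It is trivial outside $\overline\Omega$, where $X$ is locally constant.

The form $\lambda$ is smooth and closed on the whole torus, with
components $\lambda_j=\omega(X,\partial_jX)$. By \eqref{eq:conformal},
\[
 \sum_j\partial_j(e^{-f}\lambda_j)
 =e^{-f}\omega\Bigl(X,\Delta_0X-\sum_j\partial_jf\,\partial_jX\Bigr)=0.
\]
This proves \eqref{eq:harmonic}.

Suppose that $\lambda\equiv0$. By \eqref{eq:grad-theta}, $H=0$ on
$\Omega$. Then $\Delta_0X=0$ on $\Omega$, and hence everywhere.
This makes $X$ constant, a contradiction.

The function $\varphi=\lambda_1-i\lambda_2$ is globally defined on the
torus, and \eqref{eq:harmonic} gives
\[
 2\partial_{\bar z}\varphi=\lambda_1\partial_1f+\lambda_2\partial_2f.
\]
The right side is real-linear in $\varphi$ with smooth coefficients.
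By the Carleman similarity principle \cite[Section~2.3]{McDuffSalamon},
$\varphi$ is locally the product of a nowhere vanishing continuous
function and a holomorphic function. The torus is connected and
$\varphi\not\equiv0$, so the zeros of $\varphi$ are isolated and have
positive local degree. The local degrees of a complex-valued function on
a closed oriented surface sum to zero. Hence $\varphi$ has no zeros.

Since $\lambda$ vanishes wherever $X=0$ or $dX=0$, the map $X$ is an
immersion that omits the origin. Finally, $h=|\lambda|>0$.
\end{proof}

An immersed torus is conformal for its induced conformal structure,
so the lemma applies to it.

\begin{proposition}\label{prop:harnack}
Every Lagrangian self-shrinking torus with $|X|\leq R$ satisfies
\eqref{eq:harnack}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:nonvanishing}, there is a global orthonormal frame
$(e_1,e_2)$ with $e_1=\nabla\theta/h$. Write $f_j=df(e_j)$ and
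$h_j=dh(e_j)$. Equation \eqref{eq:harmonic} says that $\cL\theta=0$.
The weighted Bochner formula therefore gives
\begin{equation}\label{eq:bochner}
 \tfrac12\cL h^2=|\Hess\theta|^2+h^2(\Ric+\Hess f)(e_1,e_1).
\end{equation}

Set $b=|B(e_1,e_1)|^2+|B(e_1,e_2)|^2$.
The Gauss equation and \eqref{eq:shrinker} give
\[
 \Ric(e_1,e_1)=g(B(e_1,e_1),H)-b,\qquad
 \Hess f(e_1,e_1)=1-g(B(e_1,e_1),H).
\]
Their sum is $1-b$. Since $H=hJe_1$ and $C$ is symmetric,
$C_{111}+C_{122}=h$. Thus
\begin{equation}\label{eq:b-bound}
 b\geq C_{111}^2+C_{122}^2\geq\tfrac12h^2.
\end{equation}

Differentiating $|\nabla\theta|=h$ gives $\Hess\theta(e_1,e_j)=h_j$.
Since $\Delta\theta=hf_1$, the remaining entry is
$\Hess\theta(e_2,e_2)=hf_1-h_1$. Hence
\[
 |\Hess\theta|^2=2|\nabla h|^2-2hf_1h_1+h^2f_1^2.
\]
Substituting into \eqref{eq:bochner}, we obtain
\begin{equation}\label{eq:log-h}
 \cL\log h=\frac{\cL h^2}{2h^2}-\frac{2|\nabla h|^2}{h^2}
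 =1-b+f_1^2-2f_1\frac{h_1}{h}.
\end{equation}
Also, \eqref{eq:basic} gives $\cL e^f=e^f(2-h^2)$.

Let $p_0$ be a minimum point of $w=\log h-\frac12e^f$.
At $p_0$ we have $h_1/h=\frac12e^ff_1$. By \eqref{eq:b-bound} and
\eqref{eq:log-h},
\[
 \begin{aligned}
 0\leq\cL w
 &=1-b+(1-e^f)f_1^2-e^f\bigl(1-\tfrac12h^2\bigr)\\
 &\leq(e^f-1)\bigl(\tfrac12h^2-1-f_1^2\bigr).
 \end{aligned}
\]
Since $f>0$, this forces $h(p_0)^2\geq2$. At every point, therefore,
\[
 \log h^2-e^f\geq2w(p_0)\geq\log2-e^{R^2/2},
\]
which is \eqref{eq:harnack}.
\end{proof}

\section{Curvature estimates and compactness}\label{sec:compactness}

We now construct global coordinates on the universal cover.
The Harnack inequality controls the metric in these coordinates, and
linear elliptic theory does the rest.

\begin{lemma}\label{lem:coordinates}
Let $X:L\to\C^2$ be a Lagrangian self-shrinking torus. On its universal
cover, choose functions $\theta,\psi$ with
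\[
 d\theta=\lambda,\qquad d\psi=e^{1-f}{*\lambda}.
\]
Then $(\theta,\psi)$ identifies the universal cover with $\R^2$ and $L$
with $\R^2/\Gamma$, where $\Gamma$ is a lattice of covolume at most
$2e\Area(L)$. In these coordinates,
\begin{equation}\label{eq:metric}
 g=h^{-2}\bigl(d\theta^2+e^{2f-2}d\psi^2\bigr),\qquad
 \cL u=h^2\bigl(u_{\theta\theta}+(e^{2-2f}u_\psi)_\psi\bigr),
\end{equation}
and
\begin{equation}\label{eq:system}
 X_{\theta\theta}+e^{2-|X|^2}X_{\psi\psi}
 =2e^{2-|X|^2}g(X,X_\psi)X_\psi-|X_\theta|^2X.
\end{equation}
\end{lemma}

\begin{proof}
Both forms are closed by \eqref{eq:harmonic}. They are orthogonal, and
their lengths $h$ and $e^{1-f}h$ are positive. Thus $d\theta^2+d\psi^2$
is a Riemannian metric on the closed surface $L$, and its lift to the
universal cover is complete. For this metric, $(\theta,\psi)$ is a local
isometry to $\R^2$. It is therefore a covering map, and hence a
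diffeomorphism. Deck transformations preserve $d\theta$ and $d\psi$,
so they are translations. By \eqref{eq:closed}, the resulting lattice has
covolume $\int_Le^{1-f}h^2\,dA\leq2e\Area(L)$.

The formula for $g$ follows from the lengths of the two forms.
It gives $e^{1-f}dA=h^{-2}d\theta\,d\psi$, and the formula for
$\cL=e^f\operatorname{div}(e^{-f}\nabla\,\cdot\,)$ follows.
Equation \eqref{eq:system} is $\cL X=-X$, with $h^{-2}=|X_\theta|^2$.
\end{proof}

Let $\cX(R)$ be the set of all maps $X:\R^2\to\C^2$ obtained in this way
from Lagrangian self-shrinking tori with $|X|\leq R$.
Since $\theta$ and $\psi$ are determined only up to constants,
$\cX(R)$ is invariant under translations of $\R^2$.
Norms on $\R^2$ are Euclidean.

\begin{proposition}\label{prop:uniform}
There are positive constants $C_k=C_k(R)$ and $\delta=\delta(R)$ such
that every $X\in\cX(R)$ satisfies
\begin{equation}\label{eq:uniform}
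 |\partial^kX|\leq C_k,\qquad |dX(v)|\geq\frac{|v|}{eR}
 \qquad(k\geq0,\ v\in\R^2),
\end{equation}
and $X(p)\ne X(q)$ whenever $0<|p-q|<\delta$.
\end{proposition}

\begin{proof}
By \eqref{eq:metric}, the vectors $X_\theta$ and $X_\psi$ are orthogonal,
with lengths $1/h$ and $e^{f-1}/h$. The lower bound for $dX$ follows from
$h\leq R$ and $f\geq0$. The upper bound for $dX$ follows from
Proposition~\ref{prop:harnack}.

Regard \eqref{eq:system} as a linear scalar equation for each real
component of $X$. Its ellipticity constants, the Lipschitz norms of its
coefficients, and the supremum of its right side are now bounded in terms
of $R$. Interior $W^{2,4}$ estimates on unit discs give a uniform
$C^{1,1/2}$ bound for $X$. If $X$ is uniformly bounded in $C^{k,1/2}$
with $k\geq1$, then the coefficients and the right side are uniformly
bounded in $C^{k-1,1/2}$. Interior Schauder estimates then bound $X$ in
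$C^{k+1,1/2}$; see \cite[Chapters~6 and~9]{GilbargTrudinger}.
Induction proves \eqref{eq:uniform}.

The last assertion follows from Taylor's formula, which gives
$|X(q)-X(p)|\geq|q-p|/(eR)-C_2|q-p|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimates}]
Lemma~\ref{lem:nonvanishing} shows that $X$ is an immersion.
The equality $R=\max|H|$ is part of \eqref{eq:closed}, and
\eqref{eq:harnack} is Proposition~\ref{prop:harnack}.
In the coordinates $(\theta,\psi)$, the quantity $|\nabla^kB|^2$ is a
universal polynomial in the derivatives of $X$ and the entries of the
inverse metric. All of these are bounded by \eqref{eq:uniform}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Topping \cite{Topping2008} proved that a closed connected surface
immersed in Euclidean space has intrinsic diameter at most
$c\int|H|\,dA$, where $c$ is an absolute constant.
By \eqref{eq:closed} and the Cauchy--Schwarz inequality,
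$\int|H|\,dA\leq\sqrt2\Lambda$ for each $X_j$.
Since $\min|X_j|\leq\sqrt2$, we have
$|X_j|\leq R:=\sqrt2(1+c\Lambda)$.

Regard $X_j$ as an element of $\cX(R)$ with lattice $\Gamma_j$.
The covolume of $\Gamma_j$ is at most $2e\Lambda$.
By Proposition~\ref{prop:uniform}, its nonzero vectors have length at
least $\delta$. Choose a reduced basis of $\Gamma_j$, so that the angle
between the two vectors lies in $[\pi/3,2\pi/3]$, and let $P_j$ be the
matrix with these vectors as columns. The columns have lengths between
$\delta$ and $4e\Lambda/(\sqrt3\delta)$. A subsequence of the $P_j$
therefore converges to an invertible matrix.

By \eqref{eq:uniform} and the Arzel\`a--Ascoli theorem, a further
subsequence of the maps $X_j\circ P_j:\R^2/\Z^2\to\C^2$ converges in
$C^\infty$. The lower bound in \eqref{eq:uniform} shows that the limit is
an immersion. The Lagrangian condition and \eqref{eq:shrinker} pass to
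the limit.
\end{proof}

\section{A two-point argument for embedded tori}\label{sec:two-point}

We first show that a torus with $\max|H|^2$ close to $2$ looks like a
Clifford torus near each of its points. That Clifford torus may depend on
the point, and the area is not yet controlled. The two-point function
\eqref{eq:intro-A} then determines the lattice.

In the coordinates of Lemma~\ref{lem:coordinates}, the Clifford torus is
\[
 X_0(\theta,\psi)=\bigl(e^{i(\theta+\psi)/2},e^{i(\theta-\psi)/2}\bigr).
\]
Its periods form the lattice $\Gamma_0$ generated by
$\gamma^\pm=(2\pi,\pm2\pi)$.

\begin{lemma}\label{lem:limit}
Let $X_j\in\cX(R_j)$ with $R_j\to\sqrt2$. Then a subsequence converges
smoothly on compact subsets of $\R^2$ to $UX_0$ for some $U\in\UU(2)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:uniform}, a subsequence converges to a
Lagrangian self-shrinking immersion $X$ of $\R^2$. The limit satisfies
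$\lambda=d\theta$, \eqref{eq:metric}, \eqref{eq:system}, and $f\leq1$.
Put $v=1-f\geq0$ and $m=e^{2-2f}\in[1,e^2]$. By \eqref{eq:basic},
\begin{equation}\label{eq:super}
 v_{\theta\theta}+(mv_\psi)_\psi=-2h^{-2}v\leq0.
\end{equation}
Let $\chi$ be a compactly supported Lipschitz function. Multiply
\eqref{eq:super} by $\chi^2/(1+v)$, integrate by parts, and use the
Cauchy--Schwarz inequality. This gives
\[
 \int_{\R^2}\chi^2\,\frac{v_\theta^2+mv_\psi^2}{(1+v)^2}
 \leq4\int_{\R^2}(\chi_\theta^2+m\chi_\psi^2).
\]
For $r>1$, take $\chi(p)=1$ for $|p|\leq r$,
$\chi(p)=2-\log|p|/\log r$ for $r\leq|p|\leq r^2$, and $\chi(p)=0$
otherwise. The right side is then at most $8\pi e^2/\log r$.
Letting $r\to\infty$ shows that $v$ is constant, and \eqref{eq:super}
gives $v=0$.

Thus $f=1$, the vector $X$ is normal, and $h^2=2$.
Since $\nabla\theta=2X_\theta$, equation \eqref{eq:grad-theta} gives
$X_\theta=\frac i2X$. Equation \eqref{eq:system} then reduces to
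$X_{\psi\psi}=-\frac14X$. Hence
\[
 X=e^{i(\theta+\psi)/2}P+e^{i(\theta-\psi)/2}Q
\]
for constant vectors $P,Q\in\C^2$. The identity $|X|^2=2$ gives
$\ip{P}{Q}=0$ and $|P|^2+|Q|^2=2$. The identity
$\lambda(\partial_\psi)=0$ gives $|P|=|Q|$.
So the matrix $U=(P,Q)$ is unitary.
\end{proof}

\begin{proposition}\label{prop:periods}
For each $R$ there are $\eta,C>0$ with the following property.
Let $X\in\cX(R)$ induce an embedding of $\R^2/\Gamma$, and let
$\gamma\in\R^2$ satisfy
\[
 s:=\sup_{p\in\R^2}
 \bigl(|X(p+\gamma)-X(p)|+|dX_{p+\gamma}-dX_p|\bigr)\leq\eta.
\]
Then $\operatorname{dist}(\gamma,\Gamma)\leq Cs$.
\end{proposition}

\begin{proof}
All constants in this proof depend only on $R$.
For $p,q\in\R^2$, put
\[
 D=X(q)-X(p),\qquad A(p,q)=\theta(q)-\theta(p)-\omega(X(p),X(q)).
\]
Since $d\theta=\omega(X,dX)$, differentiation gives
\begin{equation}\label{eq:dA}
 dA(v,v')=\omega\bigl(D,dX_p(v)+dX_q(v')\bigr).
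\end{equation}
Also, $A$ is unchanged when $p$ and $q$ are translated by the same
element of $\Gamma$.

We restrict $A$ to pairs for which $D$ is normal at $q$. Define
\[
 F(p,q)=\bigl(g(D,X_\theta(q)),\,g(D,X_\psi(q))\bigr)\in\R^2,
\]
and let $G(q)$ be the matrix of the induced metric at $q$. Then
\[
 F(p,p+\gamma)=O(s),\qquad \partial_qF=G(q)+O(|D|).
\]
By \eqref{eq:uniform}, $G$ is uniformly positive definite and $F$ is
uniformly bounded in $C^2$. The inverse function theorem therefore gives
$r>0$ such that, if $\eta$ is small, the equation $F(p,q)=0$ has exactly
one solution $q=\sigma(p)$ with $|q-p-\gamma|<r$, for every $p$. Moreover,
\begin{equation}\label{eq:sigma}
 |\sigma(p)-p-\gamma|\leq Cs.
\end{equation}
The map $\sigma$ is smooth. By uniqueness, it commutes with the
translations in $\Gamma$. At $q=\sigma(p)$ we have $D=O(s)$ and
$dX_p=dX_q+O(s)$. Hence $\partial_pF=-G(q)+O(s)$, and implicit
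differentiation gives $d\sigma=I+O(s)$.

The function $p\mapsto A(p,\sigma(p))$ is $\Gamma$-periodic, so it has a
maximum point $p$. Let $q=\sigma(p)$. Since $D$ is normal at $q$ and $X$
is Lagrangian, there is $v\in\R^2$ with $dX_q(v)=JD$.
By \eqref{eq:uniform}, $|v|\leq eR|D|$. Using \eqref{eq:dA}, we obtain
\[
 0=dA(v,d\sigma(v))
 =g\bigl(JD,\,dX_p(v)+dX_q(d\sigma(v))\bigr)
 =(2+O(s))|D|^2.
\]
For small $\eta$ this forces $D=0$, that is, $X(\sigma(p))=X(p)$.
Embeddedness gives $\sigma(p)-p\in\Gamma$, and \eqref{eq:sigma} completes
the proof.
\end{proof}

We use the local uniqueness theorem of Evans, Lotay, and Schulze
\cite[Theorem~1.3 and Section~5]{EvansLotaySchulze2020} in the following
form.

\begin{proposition}\label{prop:local}
If a sequence of self-shrinking embeddings $T^2\to\C^2$ converges in
$C^\infty$ to the standard embedding of $\TCl$, then all but finitely many
of their images are obtained from $\TCl$ by rigid motions and dilations.
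\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
A closed orientable surface embedded in $\R^4$ has normal Euler number
zero. If it is Lagrangian, its tangent and normal bundles are isomorphic.
So the surfaces in the theorem are tori.

Suppose that no $\varepsilon$ works. By \eqref{eq:closed}, there are
$X_j\in\cX(R_j)$ with $R_j\to\sqrt2$ that induce embeddings of
$\R^2/\Gamma_j$, and none of the images is a unitary image of $\TCl$.
By Lemma~\ref{lem:limit}, after passing to a subsequence and applying a
fixed unitary map, $X_j\to X_0$ smoothly on compact sets.

Fix $\gamma\in\{\gamma^+,\gamma^-\}$, and let $s_j$ be the quantity $s$
of Proposition~\ref{prop:periods} for $X_j$ and $\gamma$.
We claim that $s_j\to0$. The supremum defining $s_j$ is attained at some
point $p_j$, by periodicity. By Lemma~\ref{lem:limit}, every subsequence
of the translates $X_j(p_j+\cdot)$ has a further subsequence converging
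to a $\gamma$-periodic map. This proves the claim.

Proposition~\ref{prop:periods} now gives $\gamma_j^\pm\in\Gamma_j$ with
$\gamma_j^\pm\to\gamma^\pm$. These vectors generate $\Gamma_j$ for large
$j$. Otherwise, along a subsequence, $\Gamma_j$ contains a nonzero vector
$a_j\gamma_j^++b_j\gamma_j^-$ with $|a_j|,|b_j|\leq\frac12$.
Its length is at least $\delta$, by Proposition~\ref{prop:uniform}.
A limit of these vectors is a nonzero period $a\gamma^++b\gamma^-$ of
$X_0$ with $|a|,|b|\leq\frac12$, which is impossible.

The embeddings
\[
 \R^2/\Z^2\ni(t_1,t_2)\longmapsto X_j(t_1\gamma_j^++t_2\gamma_j^-)
\]
therefore converge smoothly to $(e^{2\pi it_1},e^{2\pi it_2})$.
By Proposition~\ref{prop:local}, $X_j$ has constant $|H|$ for large $j$.
Then \eqref{eq:closed} gives $|H|^2=2$ and $X_j\in\cX(\sqrt2)$.
Lemma~\ref{lem:limit}, applied to a constant sequence, shows that
$X_j=U_jX_0$ with $U_j\in\UU(2)$. This is a contradiction.
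\end{proof}

\section{Proof of Theorem~\ref{thm:examples}}\label{sec:examples}

We construct the examples as graphs over finite covers of $\TCl$.
For a function $u(t_1,t_2)$ on $\R^2$ that is small in $C^2$, write
$u_j$ and $u_{jk}$ for its partial derivatives and set
\[
 X_u=(X^1,X^2)=\bigl(\sqrt{1+2u_1}\,e^{it_1},\sqrt{1+2u_2}\,e^{it_2}\bigr),
 \qquad M_{jk}=\frac{u_{jk}}{1+2u_j}.
\]

\begin{lemma}\label{lem:graph}
For smooth $u$, the map $X_u$ is a Lagrangian immersion.
It is a self-shrinker if
\begin{equation}\label{eq:graph}
 \tr\arctan M+2u=0.
\end{equation}
\end{lemma}

\begin{proof}
The arguments of $X^1$ and $X^2$ are $t_1$ and $t_2$, so $X_u$ is an
immersion. Its Liouville form is $d\theta$ with $\theta=t_1+t_2+2u$,
so it is Lagrangian. Since
\[
 dX^j=iX^j\sum_k(\delta_{jk}-iM_{jk})\,dt_k,
\]
its Lagrangian angle, the argument of $dX^1\wedge dX^2$, is
$\vartheta=\pi+t_1+t_2-\tr\arctan M$.
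Every oriented Lagrangian immersion satisfies $H=J\nabla\vartheta$
\cite{HarveyLawson1982}. Under \eqref{eq:graph} we have
$\vartheta=\theta+\pi$, and \eqref{eq:grad-theta} gives $H=-X^\perp$.
\end{proof}

\begin{proposition}\label{prop:bifurcation}
There are smooth solutions $u(t)=v(Kt)$ of \eqref{eq:graph}, with $v$
arbitrarily small in $C^2$ and $K$ arbitrarily close to $\sqrt2I$,
such that:
\begin{enumerate}
\item $K=\begin{pmatrix}\kappa_1&s_1\\ s_2&\kappa_2\end{pmatrix}$
has rational entries, and $s_1\ne0$;
\item $v$ is an odd function on $\R^2/2\pi\Z^2$ whose Fourier
coefficients $a_1,a_2$ along $\sin y_1,\sin y_2$ are both nonzero.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E^k$ be the space of odd functions in $C^{k,1/2}(\R^2/2\pi\Z^2)$,
and let $k_1,k_2$ be the rows of $K$. If $u$ is odd, then so is $M$.
For $u(t)=v(Kt)$, the left side of \eqref{eq:graph}, as a function of
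$y=Kt$, therefore defines a smooth map $(v,K)\mapsto N(v,K)\in E^0$ for
$v\in E^2$ near $0$ and $K$ near $\sqrt2I$. We have $N(0,K)=0$ and
\[
 \partial_vN(0,K)\sin(n\cdot y)
 =\bigl(2-|n_1k_1+n_2k_2|^2\bigr)\sin(n\cdot y),\qquad n\in\Z^2.
\]
At $K=\sqrt2I$ this operator is $2(\Delta+1)$. Its kernel is spanned by
$\sin y_1$ and $\sin y_2$, and it is an isomorphism between the
$L^2$-orthogonal complements of the kernel in $E^2$ and $E^0$.
By the implicit function theorem, there is a unique small $w(a,K)$
orthogonal to the kernel such that
\[
 N\bigl(a_1\sin y_1+a_2\sin y_2+w(a,K),K\bigr)
 =b_1(a,K)\sin y_1+b_2(a,K)\sin y_2
\]
for some real numbers $b_1,b_2$. These depend smoothly on $(a,K)$, as
does $w$, and $w=O(|a|^2)$.

The translation $y_j\mapsto y_j+\pi$ preserves $E^k$ and commutes with
$N$. By uniqueness, $b_j$ is odd in $a_j$. Thus $b_j=a_jc_j$ with $c_j$
smooth and $c_j(0,K)=2-|k_j|^2$. A second application of the implicit
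function theorem solves $c_1=c_2=0$ uniquely for
$\kappa_j=\kappa_j(a,s)$ near $\sqrt2$. This gives a solution of
\eqref{eq:graph} for every small $(a,s)\in\R^4$.
It is smooth by elliptic regularity.

It remains to show that $K$ can be made rational. For a function of one
variable, \eqref{eq:graph} becomes
\begin{equation}\label{eq:ode}
 \kappa^2v''+(1+2\kappa v')\tan2v=0.
\end{equation}
The same reduction gives a smooth family of odd $2\pi$-periodic solutions
\[
 v_a=a\sin y+a^2\phi_2+a^3\phi_3+O(a^4),\qquad
 \kappa(a)^2=2+\beta a^2+O(a^4),
\]
with $\phi_2,\phi_3$ orthogonal to $\sin y$. For these solutions,
\eqref{eq:ode} reads
\[
 \kappa^2v''+2v+4\kappa vv'+\tfrac83v^3=O(a^4).
\]
At order $a^2$ we obtain $2\phi_2''+2\phi_2+2\sqrt2\sin2y=0$, so
$\phi_2=\frac{\sqrt2}{3}\sin2y$. At order $a^3$ we obtain
\[
 2\phi_3''+2\phi_3-\beta\sin y+4\sqrt2\,(\phi_2\sin y)'+\tfrac83\sin^3y=0.
\]
Its coefficient along $\sin y$ is $-\beta-\frac43+2$. Hence
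$\beta=\frac23$, and $\kappa'(a_0)\ne0$ for every small $a_0>0$.

Equation \eqref{eq:graph} splits for a sum of functions of the separate
variables. So $v_{a_1}(y_1)+v_{a_2}(y_2)$ is a zero of $N$ when
$K=\operatorname{diag}(\kappa(a_1),\kappa(a_2))$. By uniqueness,
$\kappa_j(a,0)=\kappa(a_j)$ when $a_1a_2\ne0$. The map
\[
 (a,s)\longmapsto\bigl(\kappa_1(a,s),\kappa_2(a,s),s_1,s_2\bigr)
\]
therefore has Jacobian determinant $\kappa'(a_0)^2\ne0$ at
$a=(a_0,a_0)$, $s=0$. It sends a small neighborhood of this point onto an
open set of matrices. We choose a rational $K$ in this set with
$s_1\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Take $u$ from Proposition~\ref{prop:bifurcation} and let $X=X_u$.
Since $K$ is rational, $X$ is periodic under $2\pi n\Z^2$ for some
positive integer $n$. By Lemma~\ref{lem:graph}, it defines an immersed
Lagrangian self-shrinking torus.

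The vector $\tau=2\pi K^{-1}(1,0)^T$ is a period of $u$ close to
$(\sqrt2\pi,0)$. Translation by $\tau$ multiplies $X^j$ by
$e^{i\tau_j}$. The number $\zeta=e^{i(\tau_2-\tau_1)}$ is close to
$e^{-i\sqrt2\pi}$, so $1,\zeta,\zeta^2$ are distinct points of the unit
circle. They are not collinear, and hence
\begin{equation}\label{eq:three-points}
 \Re\xi=\Re(\zeta\xi)=\Re(\zeta^2\xi)\quad\Longrightarrow\quad\xi=0
 \qquad(\xi\in\C).
\end{equation}

We claim that $\ip{X}{SX}$ is nonconstant for every nonzero Hermitian
matrix $S$. Indeed,
\[
 \ip{X}{SX}=S_{11}(1+2u_1)+S_{22}(1+2u_2)+2\Re(S_{12}\bar X^1X^2).
\]
Suppose that this is constant. Comparing its values at $t$, $t+\tau$,
and $t+2\tau$ gives $S_{12}=0$, by \eqref{eq:three-points}.
Then $S_{11}u_1+S_{22}u_2$ is constant. As a function of $y=Kt$, its
coefficient along $\cos y_j$ is $a_j\,k_j\cdot(S_{11},S_{22})$.
Since $a_1a_2\ne0$ and $K$ is invertible, $S=0$. This proves the claim.

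Taking $S=I$ shows that $|X|^2=2+2(u_1+u_2)$ is nonconstant.
Its average in $t$ is $2$. By \eqref{eq:closed}, we obtain
$2<\max|H|^2<2+\varepsilon$ once $v$ is small enough.

Suppose that the image is preserved by infinitely many unitary maps.
They form a closed subgroup of $\UU(2)$, which then contains a
one-parameter group $e^{irS}$ with $S\ne0$ Hermitian.
The field $iSX$ must be tangent everywhere. Otherwise
$(t,r)\mapsto e^{irS}X(t)$ would have rank three at some point, although
its image lies in $X(\R^2)$. The Lagrangian condition now gives
\[
 d\ip{X}{SX}=-2\omega(iSX,dX)=0,
\]
contrary to the claim.

Finally, suppose that the image is unitarily congruent to a product of
curves. Then $Z=p_1X^1+p_2X^2$ takes values in a plane curve for some
nonzero $(p_1,p_2)\in\C^2$, so
\[
 0=d\bar Z\wedge dZ
 =\sum_{j=1}^2|p_j|^2d\bar X^j\wedge dX^j
  +2i\Im\bigl(\bar p_1p_2\,d\bar X^1\wedge dX^2\bigr).
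\]
Translation by $\tau$ fixes the sum and multiplies
$d\bar X^1\wedge dX^2$ by $\zeta$. This last form is nonzero because $u$
is small in $C^2$. Thus \eqref{eq:three-points} gives $p_1p_2=0$.
Since $d\bar X^j\wedge dX^j=\pm2iu_{12}\,dt_1\wedge dt_2$, it follows
that $u_{12}\equiv0$. But the coefficient of $u_{12}$ along $\sin y_1$ is
$-a_1\kappa_1s_1\ne0$. This contradiction completes the proof.
\end{proof}

\end{document}
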